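# A short proof that Postnikov diagrams have Louise quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muller and Speyer proved that the cluster algebra of every Postnikov diagram is Louise, and hence locally acyclic. Their proof is a triple induction over bounded affine permutations. We prove the same theorem by one induction over ordinary permutations $\pi\in S_n$, on the integer $n+\sum_{\pi(j)<j}j$. The only result we quote is Postnikov's theorem that the cluster algebra is well defined.

## 1. Introduction

The class of **Louise** quivers is the smallest class with the following properties.

- **(L1)** It contains every quiver without arrows.
- **(L2)** It is closed under mutation.
- **(L3)** It contains $Q$ whenever $Q$ has an arrow $x\to y$ lying on no bi-infinite directed path, and $Q-x$, $Q-y$ and $Q-\{x,y\}$ are Louise.

A cluster algebra is Louise if its mutable quivers are. Adding an isolated vertex preserves the Louise property, because the quivers $Q$ for which $Q\sqcup\{\mathrm{pt}\}$ is Louise satisfy (L1)–(L3).

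A **Postnikov diagram** lies in a disc with marked boundary points $1,\dots,n$. It consists of oriented curves, called strands, one from each $j$ to $\pi(j)$, for some $\pi\in S_n$. The strands have finitely many crossings, all transversal double points, and no strand crosses itself. Each strand is crossed alternately from the left and from the right. Any two strands pass through their common points in opposite orders.

The mutable quiver of a diagram has a vertex for each interior region whose sides alternate in direction. Its arrows pass through the crossings, circulating in the same sense as the adjacent oriented regions, and oriented 2-cycles are cancelled.

A **bounded affine permutation** $w$ records $\pi$ together with the direction of the loop at each fixed point. The cluster algebra $\mathcal A(w)$ is defined from any diagram for $w$. This makes sense by the following result.

**Postnikov's theorem** ([P, Theorem 13.4 and Corollary 14.2]; see also [FWZ, Theorem 7.1.23]). *Any two Postnikov diagrams for the same bounded affine permutation have mutation-equivalent quivers.*

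We give a simpler proof of the main theorem of [MS].

**Theorem** (Muller–Speyer). *For every bounded affine permutation $w$, the cluster algebra $\mathcal A(w)$ is Louise.*

The case $w(j)=j+k$ is Scott's cluster structure on the Grassmannian [S].

### Previous proofs

The simplest proof I know in the literature is the original one. It uses four lemmas and two corollaries, followed by three nested inductions: on $n$, downwards on the affine length of $w$, and on the shortest throw $\min_j(w(j)-j)$. Galashin and Lam reuse this recursion for point counts [GL1, Proposition 3.1] and recast it as leaf recurrence of plabic graphs [GL2, Theorem 7.5].

For the larger class of braid varieties, Galashin, Lam, Sherman-Bennett and Speyer prove the related property of sink-recurrence [GLSS, Theorem 5.6]. Casals, Gorsky, Gorsky, Le, Shen and Simental prove local acyclicity [CGGLSS, Theorem 7.13]. These proofs rest on the theories of 3D plabic graphs and of weaves, respectively.

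### What is new

The simplification is in the induction. In [MS], one step increases the affine length, while another conjugates $w$ and preserves its length. A further parameter and an extremal choice of strand are then needed to make the process stop.

We instead cut the boundary circle between $n$ and $1$. We work at any place where a right-moving strand starts just before a left-moving one. Exchanging these two starting points lowers
$$h(\pi)=n+\sum_{j:\ \pi(j)<j}j,$$
and the conjugation step lowers it as well.

As a result, the proof uses no affine lifts, boundedness checks, length computations or shortest throw. It needs no separate lemma for strands joining neighbouring points. It also constructs the diagrams it uses, so their existence need not be quoted.

The local ingredients are known, and we prove them in full. The observation that two bridges create a leaf of the quiver (Lemma 1) is due to Muller and Speyer [MS, Lemma 4.3]. Lemma 2 is a form of the standard criterion for adding a bridge; compare [K, Proposition 2.5] and [MS, Lemma 3.1]. The order of our induction is suggested by Deodhar's recursion for $R$-polynomials [D]; compare [GL1, Section 3] and the induction on braid words in [GLSS].

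## 2. Notation

We draw Postnikov diagrams by means of graphs, as in [P, Section 14].

A **plabic graph** $G$ is a finite graph embedded in the disc, with boundary vertices $1,\dots,n$ in circular order. Its interior vertices are black or white, and each is connected to the boundary by a path. Each boundary vertex lies on one edge, its **leg**, which leads to an interior vertex. The leg is a **lollipop** if that interior vertex has degree one.

A **trip** is a maximal walk that makes the sharpest right turn at each black vertex and the sharpest left turn at each white vertex. It turns back at interior vertices of degree one and stops at the boundary. The trip starting at $j$ ends at some $\pi(j)$, and we call $G$ a graph **for** $\pi$. We say that $G$ is **reduced** if:

- **(R1)** no trip is closed, and no trip uses an edge twice unless that edge is a lollipop;
- **(R2)** any two trips pass through their common edges in opposite orders.

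By (R1), every fixed point carries a lollipop. Legs can be ignored in (R2), since a common leg is the first edge of one trip and the last edge of the other.

The quiver $Q(G)$ has a vertex for each interior face. An edge with one black and one white end that separates two interior faces is crossed by an arrow, with the white end on its right. Oriented 2-cycles are cancelled.

To pass from a reduced graph to a diagram, subdivide each edge whose ends have the same colour by a vertex of the other colour. Then let each trip cut its corners, so that it meets the graph only at its ends and at the midpoints of its non-leg edges. The trips become simple curves, two of which cross at each such midpoint. The crossings alternate in direction because the colours alternate. So these curves form a Postnikov diagram, and its mutable quiver is $Q(G)$.

The colour of a lollipop determines the direction of the corresponding loop and does not affect $Q(G)$. By Postnikov's theorem, all reduced graphs for $\pi$ therefore have mutation-equivalent quivers.

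Call $\pi$ **good** if it has a reduced graph with a Louise quiver. Then *every* reduced graph for $\pi$ has a Louise quiver. To prove the Theorem, it suffices to show that every permutation is good.

## 3. Bridges

Fix $1\le i<n$, and let $s$ be the transposition of $i$ and $i+1$. To **add a bridge**, put a new vertex on each of the legs at $i$ and $i+1$, one black and one white. Join them by an edge parallel to the boundary arc from $i$ to $i+1$. If either leg was a lollipop, erase the dangling part beyond the new vertex.

There are two colourings. For one, the **start bridge**, the trips leaving $i$ and $i+1$ cross the bridge, while the arriving trips go straight past it. This changes the permutation from $v$ to $vs$. For the other, the **end bridge**, the roles are reversed and $v$ becomes $sv$.

```
    |     |         |  y  |         |  y  |
    |     |         o-----*         o-----*
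    |  y  |         |     |         |  x  |
    |     |         |     |         *-----o
    |     |         |     |         |     |
  --+-----+--     --+-----+--     --+-----+--
    i    i+1        i    i+1        i    i+1

      G_0             G_1             G_2
```

**Lemma 1.** *Add a bridge to $G_0$ to get $G_1$, and another at the same place to get $G_2$, with any colourings.*

*(a) The quiver $Q(G_1)$ does not depend on the colouring of the bridge. It equals $Q(G_0)$ if $G_0$ has a lollipop at $i$ or $i+1$.*

*(b) If $Q(G_0)$ and $Q(G_1)$ are Louise, then so is $Q(G_2)$.*

*Proof.* (a) Let $y$ be the face of $G_0$ along the arc from $i$ to $i+1$. The bridge cuts a new boundary face off $y$. We keep the name $y$ for the rest, which is the only face that can become interior. Every edge incident to an end of the bridge borders a boundary face, so it carries no arrow. Hence the colouring is irrelevant, and
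$$Q(G_0)=Q(G_1)-y,$$
where nothing is deleted if $y$ is still a boundary face. If $G_0$ has a lollipop at $i$ or $i+1$, then $y$ extends around it to a second boundary arc, so $y$ does remain a boundary face.

(b) Let $x$ be the face between the two bridges, and put $Q=Q(G_2)$. As in (a), $Q-x=Q(G_1)$, and the only side of $x$ that can carry an arrow is the first bridge.

If $y$ is a boundary face, then $x$ is isolated and $Q$ is Louise. Otherwise $x$ meets exactly one arrow, which joins it to $y$. This arrow lies on no bi-infinite path, and
$$Q-x=Q(G_1),\qquad Q-y=Q(G_0)\sqcup\{x\},\qquad Q-\{x,y\}=Q(G_0).$$
So (L3) applies. ∎

The **chords** of a permutation $v$ are the closed straight segments from $j$ to $v(j)$. The chord at a fixed point is a single point.

**Lemma 2.** *Let $G$ be a reduced graph for $v$. If the chords starting at $i$ and $i+1$ are disjoint, then adding a start bridge gives a reduced graph. If the chords ending at $i$ and $i+1$ are disjoint, then adding an end bridge gives a reduced graph.*

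*Proof.* Exchanging the colours reverses all trips, so it suffices to prove the first statement. Let $\alpha$ be the trip from $a=i$ to $a'=v(i)$, and $\beta$ the trip from $b=i+1$ to $b'=v(i+1)$.

We claim that $\alpha$ and $\beta$ share no edge. This is clear if either is the trip of a lollipop. Otherwise their four endpoints are distinct and lie in the circular order $a,b,b',a'$. A shared edge would make the corresponding strands cross. Let $z$ and $z'$ be the first and last of their crossings along $\alpha$. By (R2), they are the last and first along $\beta$.

Since $b$ and $b'$ lie on the same side of $\alpha$, the number of crossings is even, so $z\ne z'$. Follow $\alpha$ from $a$ to $z$, and then $\beta$ to $b'$. Also follow $\beta$ from $b$ to $z'$, and then $\alpha$ to $a'$. These two paths are disjoint, yet their endpoints alternate around the circle. This contradiction proves the claim.

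Now add the start bridge. The new trips are the old ones, prolonged along the bridge and the two new legs, with any erased edge omitted. The bridge is used by $\alpha$ and $\beta$, and it is the only non-leg edge they share. So (R2) still holds. The new leg at $a$ is used by $\beta$ and by the trip ending at $a$, and these differ because $b'\ne a$. Likewise, the new leg at $b$ is used by two different trips. So (R1) still holds. ∎

## 4. Proof of the Theorem

We show that every $\pi\in S_n$ is good, by induction on $h(\pi)$. For $n=1$, take a single lollipop. Let $n\ge2$.

If $\pi$ has a fixed point, then deleting it and renumbering lowers $h$. Take a reduced graph for the smaller permutation and insert a lollipop. This gives a reduced graph for $\pi$ with the same quiver, so $\pi$ is good.

Otherwise $\pi(1)>1$ and $\pi(n)<n$, so there is an $i$ with $\pi(i)>i$ and $\pi(i+1)<i+1$. Put $s=(i\ \ i{+}1)$ and $v=\pi s$. Then
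$$v(i)\le i<i+1\le v(i+1).$$
The sum defining $h$ has lost the term $i+1$ and gained at most the term $i$. So $h(v)<h(\pi)$, and $v$ is good. The displayed inequalities also show that the chords of $v$ starting at $i$ and $i+1$ are disjoint. By Lemma 2:

> $(*)$ Adding a start bridge to any reduced graph for $v$ gives a reduced graph for $\pi$.

If $v$ fixes $i$ or $i+1$, this bridge does not change the quiver, by Lemma 1(a), and we are done.

Otherwise $v(i)<i$ and $v(i+1)>i+1$, so the two chords of $v$ ending at $i$ and $i+1$ start outside $\{i,i+1\}$. Passing from $v$ to $sv$ exchanges their ends. This does not change the set of $j$ with $v(j)<j$, so $h(sv)=h(v)$ and $sv$ is good too. Moreover, the two chords are disjoint for exactly one of $v$ and $sv$. Call that permutation $u$.

Take a reduced graph $G_0$ for $u$, and add an end bridge to get $G_1$. By Lemma 2, $G_1$ is a reduced graph for $su$. Since $\{u,su\}=\{v,sv\}$, both $Q(G_0)$ and $Q(G_1)$ are Louise, and one of $G_0$ and $G_1$ is a graph for $v$.

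Add a start bridge to that one. By $(*)$, the result is a reduced graph for $\pi$. If the bridge was added to $G_0$, its quiver is $Q(G_1)$, by Lemma 1(a). If it was added to $G_1$, its quiver is Louise by Lemma 1(b). Either way, $\pi$ is good. ∎

**Remark.** The proof also gives the stronger form in [MS, Remark 4.7], where (L3) may be used only when $x$ is a source. We use (L3) only in Lemma 1(b), where $x$ meets a single arrow. Mutation at $x$ reverses that arrow and changes nothing else, so we may always take $x$ to be a source.

## References

Numbered statements refer to the arXiv versions.

[CGGLSS] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, *Cluster structures on braid varieties*, arXiv:2207.11607.

[D] V. Deodhar, *On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells*, Invent. Math. 79 (1985), 499–511.

[FWZ] S. Fomin, L. Williams and A. Zelevinsky, *Introduction to Cluster Algebras. Chapter 7*, arXiv:2106.02160.

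[GL1] P. Galashin and T. Lam, *Positroid Catalan numbers*, arXiv:2104.05701.

[GL2] P. Galashin and T. Lam, *Plabic links, quivers, and skein relations*, arXiv:2208.01175.

[GLSS] P. Galashin, T. Lam, M. Sherman-Bennett and D. Speyer, *Braid variety cluster structures, I: 3D plabic graphs*, arXiv:2210.04778.

[K] R. Karpman, *Bridge graphs and Deodhar parametrizations for positroid varieties*, arXiv:1411.2997.

[MS] G. Muller and D. E. Speyer, *Cluster algebras of Grassmannians are locally acyclic*, Proc. Amer. Math. Soc. 144 (2016), 3267–3281; arXiv:1401.5137.

[P] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.

[S] J. Scott, *Grassmannians and cluster algebras*, Proc. London Math. Soc. 92 (2006), 345–380.
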